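# On the classification of monotone sets in Carnot groups of step three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Carnot groups of step at most three in which every monotone set is, up to a null set, the positivity set of a horizontally affine polynomial. They are exactly the groups with no quotient of Engel type. An example shows that this criterion fails in step four.

## 1. Introduction and main results

Cheeger and Kleiner [CK] proved that the nontrivial monotone subsets of the Heisenberg group $\mathbb H$ are half-spaces. This fact underlies much of the later work on embeddings into $L^1$ and on quantitative rectifiability [CKN, NY]. Morbidelli [M] obtained the same conclusion in $\mathbb H\times\mathbb R$ and asked for a classification in all two-step groups. Morbidelli and Rigot [MR] treated step two and rank three, where half-spaces must be replaced by sublevel sets of horizontally affine functions. They left open both higher rank and higher step. In step three some restriction on the group is necessary, as the examples of Bellettini and Le Donne in the Engel group show [BL1].

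In this paper we find the exact restriction, in every rank.

Let $\mathbb G$ be a Carnot group with Lie algebra $\mathfrak g=V\oplus V_2\oplus V_3\oplus\cdots$. A *line* is a curve $t\mapsto pe^{tv}$ with $0\ne v\in V$. A measurable set $E$ is *monotone* if, on almost every line, $1_E$ agrees almost everywhere with a monotone function. It is *precisely monotone* if $1_E$ is monotone on every line. A function is *h-affine* if it is affine on every line. In step two these functions are described in [LMR].

Following Le Donne and Moisala [LM], an algebra is of *Engel type* if, for some $k\ge1$, it has a basis $X,Y_1,\dots,Y_k,T_1,\dots,T_k,Z$ whose only nontrivial brackets are
$$[Y_i,X]=T_i,\qquad [Y_i,T_i]=Z .$$
For $k=1$ this is the Engel algebra. Quotients are always taken by homogeneous ideals.

**Theorem 1.1.** *For a Carnot group $\mathbb G$ of step at most three the following are equivalent.*

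1. *Every monotone set agrees almost everywhere with $\{F>0\}$ for some nonzero h-affine polynomial $F$.*
2. *$\mathfrak g$ has no quotient of Engel type.*

*In this case every measurable precisely monotone set $E$ satisfies $\{F>0\}\subset E\subset\{F\ge0\}$ for such an $F$.*

Condition 2 holds in all two-step groups. By [LM] and [BL2], in step at most three it is equivalent to the property that nontrivial sets with constant horizontal normal are vertical half-spaces. So these very special monotone sets decide whether all the others are rigid. One step higher this is false.

**Theorem 1.2.** *There is a Carnot group of step four with no quotient of Engel type, in which nontrivial sets with constant normal are vertical half-spaces, and which contains a precisely monotone open set not equivalent to any semialgebraic set.*

The proofs in [M] and [MR] use the inner cone property and sections by Heisenberg subgroups. Neither tool is available for general groups of step three. We touch the boundary with a smooth barrier instead, and show that its differential at one point determines the horizontal normal along entire lines (Proposition 2.4). Two cases result.

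* If the normal turns or reverses along some line, we take sections by the free group of rank two and step three. Its $G_2$ symmetry shows that an open family of sections consists of quadrics. These assemble into one h-affine polynomial.
* Otherwise the boundary is a union of cosets of subgroups. We join two cosets by a line, extending the argument of [CK] on skew lines, and conclude that the set is a half-space.

Section 2 contains the tools on normals. Section 3 treats rank two. The two cases above occupy Sections 4 and 5. Section 6 completes the proofs of both theorems.

## 2. Normals of monotone sets

Except in Section 6, $\mathbb G$ has step at most three. We identify all cotangent spaces with $\mathfrak g^*$ by left translation. For $\lambda\in\mathfrak g^*$ and $a,b\in V$ put
$$\lambda_1=\lambda|_V,\qquad \lambda_2(a,b)=\lambda([a,b]),\qquad \lambda_3(a,b)=\lambda([a,[a,b]]).$$
The last expression determines $\lambda$ on $V_3$. We write $d_HF=(dF)_1$.

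### 2.1. Monotone pairs

A *monotone pair* consists of open sets $E^+,E^-$, with closures $A^+,A^-$, such that $E^\pm=\mathbb G\setminus A^\mp$ and no line has a point of one set between two points of the other. Put $S=A^+\cap A^-$. A small left translation gives the following rule.

**(R)** *If $p_1,p_2,p_3$ lie in this order on a line, $p_1,p_3\in A^\pm$ and $p_2\in A^\mp$, then at least two of them belong to $S$.*

The next lemma is essentially known [Ric, Rig]. We include a short proof.

**Lemma 2.1.** *A monotone set $E$ agrees a.e. with the set $E^+$ of a monotone pair. If $E$ is also precisely monotone, then $E^+\subset E\subset A^+$.*

*Proof.* Let $E^+$ and $E^-$ be the largest open sets in which $E$ and $E^c$, respectively, have full measure. Let $P_r\varphi(p)$ be the mean of $\varphi(pe^v)$ over $|v|<r$. Monotonicity gives $P_r1_E\ge\frac12 1_E$ a.e., and likewise for $E^c$.

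Fix $k$ such that $(v_i)\mapsto e^{v_1}\cdots e^{v_k}$ is a submersion almost everywhere. Then $P_r^k1_E$ is continuous, so $\{P_r^k1_E>1-2^{-k}\}\subset E^+$. Since $P_r^k1_E\to1_E$ in $L^1_{\rm loc}$ as $r\to0$, we get $E=E^+$ a.e. Similarly $E^c=E^-$ a.e. Thus $E^\pm$ is a monotone pair.

If $p\in E^+$, then $pe^{v_1}\cdots e^{v_k}\in E$ for almost all small $v_i$. If $E$ is precisely monotone, comparing $v_k$ with $-v_k$ removes the last factor. By iteration, $p\in E$. The same argument applies to $E^c$. ∎

**Lemma 2.2.** *Let $F$ be a nonconstant h-affine polynomial and $Z_F^*=\{F=0,\ d_HF\neq0\}$.*

(a) *$F$ takes both signs near each zero, and $\{d_HF=0\}$ has codimension at least two. The sets $Z_F^*$, $\{F>0\}$ and $\{F<0\}$ are connected.*

(b) *If $Z_F^*\subset S$, then $E^\pm=\{\pm F>0\}$, up to the sign of $F$.*

(c) *If $S$ contains a relatively open set $\Omega\subset Z_F^*$, the conclusion of* (b) *holds locally near each point of a dense subset of $\Omega$.*

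*Proof.* (a) At a local extremum, $F$ would be constant along all short horizontal polygonal paths, hence constant. If $d_HF$ vanished on a piece of hypersurface, $F$ would be constant on an open set of lines, hence constant. So $\{(p,v):vF(p)>0\}$ is connected. The flow along lines identifies this set with the product of $\mathbb R$ and its subset $\{F=0\}$. The connectedness statements follow by projecting to $\mathbb G$.

(b) Suppose $q\in S$ and $F(q)\ne0$. Near $q$, join $E^+$ to $E^-$ by a horizontal polygonal path with no vertex in $S$. One side has its endpoints in $E^+$ and $E^-$. After a perturbation, its line meets $Z_F^*$, necessarily outside that side. This contradicts (R). Hence $S\subset\{F=0\}$, and (a) concludes the proof.

(c) Take a flow box over a piece of $\Omega$ for a transversal horizontal field. By (R), no upper half-segment meets both $E^+$ and $E^-$. So, locally over a dense open subset of the base, the upper half-box lies in one of these sets. The same holds for the lower half-box. The two sets differ because $\Omega\subset S$. ∎

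### 2.2. Barriers and transport along lines

A *lower barrier* at $p\in S$ is a smooth function $\varphi$, defined near $p$, with $\varphi(p)=0$ and $\{\varphi<0\}\subset E^-$. For an *upper barrier* we require $\{\varphi>0\}\subset E^+$ instead. If $\lambda=d\varphi(p)$ has $\lambda_1\ne0$, we call $\lambda$ a *normal* and $p$ a *contact point*.

Let $\widehat S$ be the closure of the set of all pairs $(p,\lambda_1/|\lambda_1|)$. If $(p,\nu)\in\widehat S$, the positive multiples of $\nu$ are *limit normals* at $p$.

The following is a version of Bony's invariance principle [Bo].

**Lemma 2.3.** *Contact points of each type are dense in $S$. If $Y\in\mathfrak g$ satisfies $\lambda(Y)\ge0$ for all normals in an open set, then within that set $A^+$ is invariant under the flow of $Y$, and $A^-$ under the flow of $-Y$.*

*Proof.* Assume $S\neq\varnothing$. The function $d(q)=\min_{p\in A^+}|\log(qp^{-1})|^2$ is locally Lipschitz in the Euclidean sense. Suppose it is differentiable at $q\in E^-$, and let $p$ be a minimizer. Then $|\log(q\,(\cdot)^{-1})|^2-d(q)$ is a lower barrier at $p$. Its differential is nonzero and opposite to that of $d$ at $q$.

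In particular $d$ is nowhere locally constant in $E^-$, so the differentiability points with nonzero horizontal differential are dense in $E^-$. This gives the density of lower contact points.

By compactness of the minimizers, the differential of $d$ is continuous on the set where it exists. The hypothesis therefore gives $Yd\le0$ a.e. near the relevant part of $A^+$, and invariance follows. The other statements are symmetric. ∎

For $u\in V$ put $J_u=1+\frac12\operatorname{ad}_u+\frac16\operatorname{ad}_u^2$, so that $e^ue^{-u+\varepsilon w}=\exp(\varepsilon J_uw+o(\varepsilon))$. Define
$$B_\lambda(u)=\lambda\circ J_u|_V=\lambda_1+\tfrac12\lambda_2(u,\cdot)+\tfrac16\lambda_3(u,\cdot).$$
If $F$ is an h-affine polynomial, differentiating $F(qe^v)=F(q)+vF(q)$ in $v$ gives
$$d_HF(pe^u)=B_{dF(p)}(u).\tag{2.1}$$
Part of this identity survives for every monotone pair.

**Proposition 2.4.** *Every limit normal $\nu$ at a point $p$ satisfies*
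$$pe^v\in A^\pm\quad\text{whenever }\pm\nu(v)\ge0.\tag{2.2}$$
*Let $\lambda$ be a normal at $p$.*

(a) *The only nonzero forms satisfying* (2.2) *at $p$ are the positive multiples of $\lambda_1$.*

(b) *If $\lambda_1(u)=0$ and $B_\lambda(u)\neq0$, then $B_\lambda(u)$ is a limit normal at $pe^u$.*

(c) *In the situation of* (b), *every limit normal $\nu$ at $pe^u$ has $\nu(u)\ge0$ if the barrier is lower, and $\nu(u)\le0$ if it is upper.*

*Proof.* By symmetry, consider a lower barrier. If $\lambda_1(v)>0$, then $pe^{-tv}\in E^-$ for small $t>0$. This gives (a). Together with (R) it gives (2.2) for $\lambda_1$, and (2.2) passes to limits.

Let $x=pe^u$, which lies in $S$ by (2.2). If $B_\lambda(u)(w)<0$, then $xe^{-u+\varepsilon w}\in E^-$ for small $\varepsilon>0$. Hence $\nu(-u+\varepsilon w)<0$ for every limit normal $\nu$ at $x$. This proves (c). It also shows that $\nu(u)=0$ forces $\nu$ to be a positive multiple of $B_\lambda(u)$.

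For (b) it remains to find $\nu$ with $\nu(u)\le0$. Fix $X\in V$ with $\lambda_1(X)>0$, a small $a>0$, and $p'\in E^+$ sufficiently close to $p$. The lines from $p'$ with directions $u-aX$ and $u+aX$ meet $E^-$ at a small positive and a small negative time, respectively. By (R),
$$p'e^{u-aX}\in A^-,\qquad p'e^{u+aX}\in A^+ .$$
So $p'e^{u'}\in S$ for an intermediate $u'$. A limit normal $\nu'$ there has $\nu'(u')<0$, since $p'\notin A^-$. Let $p'\to p$ and then $a\to0$. ∎

We call a normal $\lambda$ *positive* if $B_\lambda(u)$ is a nonnegative multiple of $\lambda_1$ for all $u\in\ker\lambda_1$.

### 2.3. Two algebraic remarks

Let $\mathfrak g_{v,w}$ be the subalgebra generated by $v,w\in V$.

**(A)** *As $(v,w)$ ranges over a nonempty open set, the spaces $\mathfrak g_{v,w}$ span $\mathfrak g$. If $\lambda_1\neq0$, the spaces $\mathfrak g_{v,w}\cap\ker\lambda$ span $\ker\lambda$.*

The first claim holds because the vectors $[v,[v,w]]$ span $V_3$. For the second, a form $\mu$ vanishing on these intersections equals $c\lambda$ on $\mathfrak g_{v,w}$. Generically $c=\mu(v)/\lambda(v)=\mu(w)/\lambda(w)$, so $c$ is constant.

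Next let $\mu\in V_3^*$. Suppose that $\mu([a,[b,c]])$ is the pullback of the $Z$-component of the triple bracket of an Engel-type algebra, under a surjection of first layers. That algebra has center $\mathbb RZ$, so all relations of $\mathfrak g$ hold in it, and it is a quotient of $\mathfrak g$. In particular:

**(B)** *If the Engel algebra is not a quotient of $\mathfrak g$, then rank-two quotients have step at most two. Moreover, no nonzero $\mu\in V_3^*$ has the form $\mu_3(a,b)=\zeta(a)(\eta\wedge\nu)(a,b)$ with $\eta,\nu\in V^*$ and $\zeta\in\operatorname{span}\{\eta,\nu\}$.*

## 3. Monotone sets in the Cartan group

Let $\mathbb K$ be the free Carnot group of rank two and step three, with generators $X_1,X_2$, and put $T=[X_1,X_2]$.

For an h-affine polynomial $f$, let $f_1,\dots,f_5$ be its derivatives along $X_1,X_2,T,[X_1,T],[X_2,T]$. The relations $u^2f=0$ and $\operatorname{ad}_u^3=0$, for horizontal $u$, give
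$$X_1f_2=-X_2f_1=\tfrac12f_3,\quad X_1f_3=\tfrac23f_4,\quad X_2f_3=\tfrac23f_5,\quad X_1f_5=-X_2f_4=:f_6 .$$
All other derivatives $X_if_j$, $1\le j\le6$, vanish. Thus the h-affine polynomials form a space of dimension at most seven, and
$$\Delta(f)=f_3^2+\tfrac83(f_1f_5-f_2f_4-ff_6)$$
is constant. A change of generators multiplies $\Delta$ by the square of its determinant. If $f(p)=f_1(p)=0$, then by (2.1)
$$t\mapsto f_2(pe^{tX_1})\ \text{ has degree at most two and discriminant }\Delta(f)/4.\tag{3.1}$$

**Proposition 3.1.** *If a monotone pair in $\mathbb K$ has a normal which is not positive, then $E^\pm=\{\pm f>0\}$ for an h-affine polynomial $f$ with $\Delta(f)>0$. An h-affine polynomial vanishing on an open piece of $\{f=0\}$ is a multiple of $f$.*

### 3.1. The projective model

We use the classical description of $\mathbb K$ as the open cell of a homogeneous space of the split group $G_2$; see [S, BH]. The facts we need are these.

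* The imaginary split octonions $\mathbb V\cong\mathbb R^7$ carry a symmetric form of signature $(3,4)$ and a cross product. The form $\langle x\times y,z\rangle$ is alternating, and
$$x\times(x\times y)=\langle x,y\rangle x-\langle x,x\rangle y.\tag{3.2}$$
* $G_2$ preserves both products and acts transitively on the null quadric $\mathcal Q\subset\mathbb{PV}$.
* For $x\in\mathcal Q$, the space $\Pi_x=\ker(x\times\cdot)$ is three-dimensional and totally isotropic. The *lines* of $\mathcal Q$ through $x$ are the projective lines through $x$ in $\mathbb P\Pi_x$.
* For each nonzero null vector $o$, the *chart* $\{x\text{ null}:\langle x,o\rangle=1\}$ is a polynomial copy of $\mathbb K$. Its horizontal lines are the traces of the lines of $\mathcal Q$, affinely parametrized.

In particular, the h-affine polynomials are exactly the functions $\langle a,\cdot\rangle$.

A monotone pair in one chart induces one in every chart. Indeed, let $\widehat E$ be the interior of the closure of $\mathbb R_+E^+\cup\mathbb R_-E^-$ in the cone of nonzero null vectors. No positive combination of three vectors of $\widehat E$ representing distinct points of a line can vanish. Otherwise a small element of $G_2$ would move them to a forbidden triple in the original chart. So $\widehat E$ and $-\widehat E$ define a monotone pair in each chart, and we regard $S$ as a closed subset of $\mathcal Q$.

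A point $c$ is a *star point* if $\mathbb P\Pi_c\subset S$. By (2.2), a point with two opposite limit normals is a star point.

At a contact point $p$, the line $\ell(t)=pe^{tu}$ with $\lambda_1(u)=0$ is its *contact line*. It lies in $S$. Write $B_\lambda(tu)=b(t)\det(u,\cdot)$, where $b$ is a nonzero polynomial of degree at most two.

Call $x\in\ell$ a *root* if $\mathbb P\Pi_x$ is tangent to the barrier at $p$. This notion does not depend on the chart. By the definition of $J_{tu}$, the roots are the zeros of $b$, including $\infty$ when $\deg b<2$. Every star point of $\ell$ is a root.

The normal fails to be positive exactly when there are two distinct roots $c_0,c_1$. We then call $\ell$ *hyperbolic*. In a chart containing $p,c_0,c_1$, Proposition 2.4(b) shows that both roots are star points.

### 3.2. Proof of Proposition 3.1

*Step 1. Stability of hyperbolic lines.* Work in a chart containing the contact point and the roots of a hyperbolic line $\ell_0$. Let contact lines $\ell_j$ of this chart converge to $\ell_0$, with convergent parametrizations.

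Let $b_\infty$ be a limit of their polynomials, normalized to have norm one. Wherever it is nonzero, $b_\infty\det(u,\cdot)$ is a limit normal along $\ell_0$. The only star points of $\ell_0$ are its roots, so $b_\infty b_0\ge0$. Since $b_0$ has two simple zeros, $b_\infty$ is a positive multiple of $b_0$. Hence nearby contact lines are hyperbolic, with nearby normalized polynomials and roots.

*Step 2. If $c$ is a star point and $c_0,c_1$ are the roots of a hyperbolic line $\ell_0$, then*
$$\langle c,c_0\rangle\langle c,c_1\rangle=0.\tag{3.3}$$

Suppose not. Each line $\ell$ near $\ell_0$ meets $c^\perp$ in a single point $x=x(\ell)$, away from $c_0,c_1$. We have $x\notin\Pi_c$, since otherwise $\ell\subset\mathbb P\Pi_x\subset c^\perp$. By (3.2), $y=c\times x$ belongs to $\Pi_c\cap\Pi_x$. So $y\in S$, and $y$ is joined to $x$ by a line contained in $c^\perp$, hence different from $\ell$.

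Choose a chart as in Step 1 which also contains these points. There $y=xe^v$, with $v$ independent of the direction $u$ of $\ell$.

Let $\Sigma$ be the closure of the set of contact lines, intersected with a small open neighborhood of $\ell_0$. For $\delta>0$ and either sign, consider the closed set of $\ell\in\Sigma$ such that some unit limit normal at $x(\ell)$ has $\pm\nu(u)\ge\delta$.

This set has empty interior. To see this, take a contact line in $\Sigma$ with contact point $p$. If $p=x(\ell)$, Proposition 2.4(a) shows that $\ell$ is outside the set. Otherwise approximate $p$ by lower and by upper contact points. Their lines converge to $\ell$, and by Proposition 2.4(c) one of the two types is outside the set.

By Baire's theorem there is $\ell\in\Sigma$ such that all limit normals at $x=x(\ell)$ annihilate $u$. Contact points near $x$ then have contact lines near $\ell$. By Step 1, the normalized polynomials of these lines have a fixed sign and are bounded away from zero near $x$. Consequently there is a unique unit limit normal $\nu$ at $x$. The bound on $b'/b$ also gives $|\lambda(T)|\le C|\lambda_1|$ for all normals near $x$.

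Assume $\nu(v)>0$, exchanging $E^+$ and $E^-$ if necessary. By Lemma 2.3, near $x$ the set $A^+$ is invariant under all $v'+aT$ with $(v',a)$ close to $(v,0)$. For horizontal $v_i$ we have
$$\prod_{i=1}^3e^{v_i+a_iT}=\exp\Big(\sum_i a_i(T+[m_i,T])\Big)\prod_{i=1}^3e^{v_i},\qquad m_i=\sum_{j<i}v_j+\tfrac12v_i .$$
Take $(v_1,v_2,v_3)=(v+\varepsilon u,v,v-\varepsilon u)$. The $m_i$ are not collinear. So the product is a submersion in $(v_i,a_i)$, and it equals $e^{3v}$ for a unique choice of the $a_i$. The automorphism $u\mapsto\varepsilon u$, $v\mapsto v$ shows that $a_i=O(\varepsilon)$.

Fixing a small $\varepsilon$ and dilating, we find that $xe^{tv}$ lies in the interior $E^+$ of $A^+$ for small $t>0$. Symmetrically $xe^{-tv}\in E^-$. Since $xe^v\in S$, this contradicts (R).

*Step 3. A piece of $S$ lies in a hyperplane.* By Step 1, near a hyperbolic contact point the pair $(c_0,c_1)$ is a continuous function of the contact point. Among small balls $U$ there which meet $S$, choose one for which the Zariski closure $\mathcal Y$ of these pairs is minimal. By continuity and minimality, $\mathcal Y$ is irreducible.

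On $\mathcal Y\times\mathcal Y$ put $g_{ij}=\langle c_i,c_j'\rangle$. By (3.3), $g_{01}g_{00}=g_{01}g_{11}=0$. Let $L_i$ be the span of all the $c_i$. By irreducibility, either both $L_i$ are totally isotropic, or $L_0\perp L_1$.

In the first case $\dim(L_0+L_1)\le6$. In the second, suppose $L_0+L_1=\mathbb V$. Then one of the $L_i$ is nondegenerate of dimension at most three, and meets $\mathcal Q$ in a set of dimension at most one. The lines through that set cover $S\cap U$, but their union has dimension at most three. This is impossible, because $S$ separates the five-dimensional ball $U$.

Thus $S\cap U\subset\{f=0\}$ for some nonzero $f=\langle a,\cdot\rangle$. Since $S$ separates $U$, it contains a point $p\in Z_f^*\cap U$. Near $p$ we have $E^\pm=\{\pm f>0\}$, after a choice of sign. By (3.1), $\Delta(f)>0$.

*Step 4. Globalization.* For null $c$, (3.2) and a dimension count give
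$$\Pi_c^\perp=\operatorname{im}(c\times\cdot)=\{a':c\times a'\in\mathbb Rc\}.$$
By (2.1), the two roots on the line of $p$ are therefore eigenvectors of $a\times\cdot$, while $p$ is not. Their eigenvalues are distinct and have square $-\langle a,a\rangle$. We may thus assume $\langle a,a\rangle=-1$.

Then $a^\perp=L_+\oplus L_-$, where the eigenspaces $L_\pm$ are totally isotropic, three-dimensional and dual to each other. The quadric $\mathcal Q\cap a^\perp$ is nondegenerate, which gives the last assertion of the proposition. It is the union of the projective lines joining orthogonal points $c_\pm\in\mathbb PL_\pm$. These are lines of $\mathcal Q$, because $x\times(x\times a)=0$ for $x=c_++c_-$. Call such a pair $(c_+,c_-)$ a *flag*.

The lines of an open set of flags lie in $S$. For any such open set, Lemma 2.2(c) shows that a dense subset consists of contact lines with roots $c_\pm$. So all its points $c_\pm$ are star points. Hence $S$ contains the line of every flag sharing a point with one of these flags, and these form an open set again. Any two flags of a projective plane are connected by at most three such moves. Therefore $\mathcal Q\cap a^\perp\subset S$, and Lemma 2.2(b) applies. ∎

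## 4. Sets with a normal which is not positive

For $\sigma=(q,v,w)\in\mathbb G\times V\times V$, let $\rho_{v,w}:\mathbb K\to\mathbb G$ be the homomorphism sending $X_1,X_2$ to $v,w$. We use the same symbol for its differential. The *section* $\sigma$ is the map $\rho_\sigma(k)=q\rho_{v,w}(k)$.

Call $\sigma$ *generic* if $\rho_\sigma^{-1}(S)$ is nowhere dense. Generic sections are residual, as one sees using a countable dense subset of $\mathbb K$. For such $\sigma$, the interiors of the closures of $\rho_\sigma^{-1}(E^\pm)$ form a monotone pair $E^\pm_\sigma$.

For an h-affine polynomial $F$ put $\Delta_F(\sigma)=\Delta(F\circ\rho_\sigma)$. This is a polynomial in $\sigma$, unchanged when $q$ moves within the section. Define
$$Z_F^h=\{p\in Z_F^*:\Delta_F(p,v,w)>0\text{ for some }v,w\}.$$

### 4.1. Local statement

**Proposition 4.1.** *If some normal is not positive, then $S$ contains a nonempty open subset of $Z_F^h$, for some h-affine polynomial $F$.*

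*Proof. Step 1. An open family of quadric sections.* Let $\lambda=d\varphi(p)$ be such a normal, with $\varphi$ a lower barrier, say. There are $u\in\ker\lambda_1$ and $X\in V$ with
$$\lambda_1(X)>0>B_\lambda(u)(X).$$
Take $q\in E^+$ close to $p$ and a generic $\sigma$ close to $(q,X,u)$. Minimize $\varphi(\rho_\sigma k)+|\log k|^2$ over $\overline{E_\sigma^+}$ in a fixed small closed ball. Since $\varphi\ge0$ on $A^+$ and $\varphi(q)$ is small, the minimizer is close to the identity. It is a contact point whose normal is close to $\lambda\circ\rho_{X,u}$, hence not positive. So Proposition 3.1 applies to all generic sections in an open set.

Call a nonzero h-affine polynomial $f$ on $\mathbb K$ *adapted* to $\sigma$ if $\pm f\ge0$ on $\rho_\sigma^{-1}(E^\pm)$. By compactness, every section in our open set has an adapted function. For generic sections it is unique up to a positive factor.

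Fix a generic $\sigma_0=(p_0,v_0,w_0)$, with adapted function $f_0$. After moving base points within the sections, we may assume $f_0(1)=0$ and $X_1f_0(1)=1$. In particular $p_0\in S$. For $\sigma$ near $\sigma_0$, every adapted $f$ can be normalized by $X_1f(1)=1$ and is then close to $f_0$.

*Step 2. $S$ is smooth near $p_0$.* Let $\lambda$ now be any normal at a point $p$ near $p_0$, and let $(v,w)$ be near $(v_0,w_0)$. Approximate $p$ from $E^+$ and from $E^-$, and take a convex combination of the limiting functions. This gives an $f$ adapted to $(p,v,w)$ with $f(1)=0$. The section maps $\{\pm f>0\}$ into $A^\pm$, so comparison with the barrier yields
$$\lambda\circ\rho_{v,w}=\lambda(v)\,df(1),\qquad\lambda(v)\ge0.\tag{4.1}$$
By (A), $|\lambda|\le C|\lambda_1|\le C'\lambda(v_0)$. Lemma 2.3 shows that $S$ is a Euclidean Lipschitz hypersurface near $p_0$, crossed from $E^-$ to $E^+$ by all directions near $v_0$.

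Hence the normalized adapted function $f_\sigma$ is unique, and its zero set near $1$ is $\rho_\sigma^{-1}(S)$. It is determined linearly by the intersections of this set with six suitable fixed $X_1$-lines. So if $S$ is of class $C^r$, $r\ge0$, then $\sigma\mapsto f_\sigma$ is of class $C^r$.

By (4.1) and (A), all normals are then positive multiples of a single $C^r$ field of covectors. Lemma 2.3 shows that its kernel is the tangent space of $S$. Thus $S$ is of class $C^{r+1}$, and by induction it is smooth.

*Step 3. The crossing time is rational.* Fix $v$ near $v_0$. Define a smooth function $\tau$ near $p_0$ by $qe^{-\tau(q)v}\in S$. For $\sigma=(q,v,w)$, the h-affine solutions of
$$f=(\tau\circ\rho_\sigma)\,X_1f\quad\text{near }1$$
are the multiples of $f_\sigma$. In particular $\tau\circ\rho_\sigma$ is rational.

Differentiating this equation at $1$ gives a linear system of rank six for $f$. Its coefficients are affine in the left-invariant derivatives of $\tau$ at $q$. Six equations which are independent at $q=p_0$ remain independent nearby. By Cramer's rule, $\tau(qe^{sw})$ is a rational function of $s$ and of finitely many derivatives of $\tau$ at $q$, regular for $s$ small and $q$ near $p_0$.

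Differentiating in $q$ gives the same statement for each derivative of $\tau$. Choose a basis $w_1,\dots,w_m$ of $V$ near $w_0$. By iteration,
$$\tau(p_0e^{s_1w_{i_1}}\cdots e^{s_Nw_{i_N}})$$
is rational and regular near $s=0$, for every choice of indices. This propagation of jets along chains is modelled on [HM].

Choose a basis of $\mathfrak g$ among the $w_i$ and their brackets. Multiply the corresponding elements
$$e^{sw_i},\qquad(e^{sw_i},e^{\varepsilon w_j}),\qquad((e^{sw_i},e^{\varepsilon w_j}),e^{\varepsilon w_k}),$$
where parentheses denote group commutators, $\varepsilon>0$ is small and fixed, and each factor has its own variable $s$. The result is a triangular polynomial parametrization of $\mathbb G$ with polynomial inverse. So $\tau$ is rational.

*Step 4.* Near $p_0$, $S$ is now a connected analytic hypersurface in the zero set of an irreducible polynomial $F$. This $F$ divides every polynomial vanishing on an open piece of that hypersurface.

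Write $q=q'e^{tv}$, with $q'$ in a vertical hyperplane transversal to $v$. Then $\tau=t+P(q')/Q(q')$, so $F$ divides $Qt+P$ and $v^2F=0$. This holds for an open set of $v$, hence for all $v$. Thus $F$ is h-affine.

By Lemma 2.2(a), there is $p\in S$ near $p_0$ with $d_HF(p)\ne0$. For $\sigma=(p,v_0,w_0)$, the function $F\circ\rho_\sigma$ is a nonzero multiple of $f_\sigma$. So $p\in Z_F^h$. ∎

### 4.2. Global statement

**Lemma 4.2.** *Suppose that the Engel algebra is not a quotient of $\mathfrak g$. If $Z_F^h$ is nonempty, then it is connected and dense in $Z_F^*$.*

*Proof.* The set $Z_F^*\setminus Z_F^h$ is semialgebraic and closed in the connected manifold $Z_F^*$. It suffices to show that it contains no analytic hypersurface $M$ of $Z_F^*$. Suppose it does.

*Step 1.* By (A), some section is transversal to $M$ in $\mathbb G$, so an open set of sections meets $M$. Since $\Delta_F\not\equiv0$, there are $p\in M$ and $u,w$ with $\Delta_F(p,u,w)<0$. Changing the basis of their plane, we may assume $uF(p)=0$.

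At every point of $M$ we have $\Delta_F\le0$. By (3.1), $\lambda=dF$ then satisfies
$$B_\lambda(a)=b(a)\lambda_1,\qquad b\ge0,\qquad\text{for }a\in\ker\lambda_1.\tag{4.2}$$
At $p$, the polynomial $b(tu)$ has two nonreal roots $t_0,\bar t_0$.

Complexify, and let $\Sigma$ be the complex manifold of pairs $(q,v)$ near $(p,u)$ with $F(q)=vF(q)=0$. Let $\Sigma'\subset\Sigma$ be the analytic subset where $d_HF(qe^{tv})=0$ for some $t$ near $t_0$. By (4.2), it contains the real pairs with $q\in M$, which form a hypersurface of the real locus of $\Sigma$.

After a small motion of $(p,u)$ in that hypersurface, $\Sigma'$ is locally either its complexification or all of $\Sigma$. In both cases $\Sigma'$ is invariant under conjugation. So, on nearby lines of $\{F=0\}$, the form $d_HF$ has a zero near $c=pe^{t_0u}$ if and only if it has one near $\bar c$.

*Step 2.* Let $x$ be near $c$ or $\bar c$, with $F(x)=0$ and $d_HF(x)=0$. Put $\lambda=dF(x)$. Since the roots are simple, $\lambda_2\ne0$. All lines through $x$ lie in $\{F=0\}$, and an open set of them carries a second zero of $d_HF$. By (2.1), $\lambda_3(a,\cdot)$ and $\lambda_2(a,\cdot)$ are therefore dependent for all $a$. A nonzero skew form has no nonconstant factor depending on $a$ alone. Hence
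$$\lambda_3(a,b)=\zeta_x(a)\,\omega_x(a,b),$$
where $\omega_x=\lambda_2$ and $\zeta_x\neq0$ is linear.

Write $\zeta,\omega$ for these forms at $c$. By (2.1), $d_HF(ce^v)=0$ on the affine hyperplane $\mathcal H=\{\zeta(v)=-3\}$, which contains $v_0=(\bar t_0-t_0)u$. For $v\in\mathcal H$ near $v_0$ we thus have a factorization
$$\mu_v:=(dF(ce^v))_3=\zeta_v\omega_v,\qquad \zeta_{v_0}=\bar\zeta,\quad\omega_{v_0}=\bar\omega .$$
Central derivatives of $F$ are h-affine, so $\mu_v$ is affine in $v$. Comparing quadratic coefficients in (2.1) along the line $ce^{tv}$ gives
$$\mu_v(v,\cdot)=-3\omega(v,\cdot)\qquad(v\in\mathcal H).\tag{4.3}$$

*Step 3. Either $\bar\omega$ is proportional to $\omega$, or $\bar\zeta$ is proportional to $\zeta$.* Suppose $\zeta_{v_1}$ and $\zeta_{v_2}$ are independent. Along the segment from $v_1$ to $v_2$ we obtain infinitely many hyperplanes $\ker\zeta_v$. For $a$ in any of them, $\mu_{v_1}(a,\cdot)$ and $\mu_{v_2}(a,\cdot)$ are dependent. They are then dependent for all $a$, so $\omega_{v_1}$ and $\omega_{v_2}$ are proportional.

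It follows that all the $\omega_v$ are proportional, or all the $\zeta_v$ are. In the first case, (4.3) shows that $\bar\omega$ is proportional to $\omega$. In the second, $\bar\zeta$ divides $\mu_v$ for all $v\in\mathcal H$. By (4.3), $\mathcal H\cap\ker\bar\zeta$ lies in the kernel of $\omega$. If $\zeta,\bar\zeta$ were independent, this set would span a hyperplane, forcing $\omega=0$.

*Step 4.* The real form $\mu=(dF(p))_3$ is a linear combination of $\zeta\omega$ and $\bar\zeta\bar\omega$. By Step 3 it is the product $\zeta'\omega'$ of a linear form and a skew form. By uniqueness of this factorization, both can be taken real.

Put $\nu=d_HF(p)$. By (4.2), $\mu(a,b)=Q(a)\nu(b)$ for $a\in\ker\nu$, where $Q\ge0$ and $Q(u)>0$. So $\omega'=\eta\wedge\nu$ for some $\eta$, and $Q=\zeta'\eta$ on $\ker\nu$. Since $Q$ is nonzero and semidefinite, $\zeta'\in\operatorname{span}\{\eta,\nu\}$. This contradicts (B). ∎

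**Proposition 4.3.** *Suppose that the Engel algebra is not a quotient of $\mathfrak g$. If some normal is not positive, then $E^\pm=\{\pm F>0\}$ for an h-affine polynomial $F$.*

*Proof.* Take $F$ from Proposition 4.1, and let $\Omega$ be the interior of $S\cap Z_F^*$ in $Z_F^*$.

We claim that if $p\in\Omega$ and $\sigma=(p,v,w)$ has $\Delta_F(\sigma)>0$, then all zeros of $F$ in this section belong to $S$. By Lemma 2.2(a),(c) and approximation, we may assume that $E^\pm=\{\pm F>0\}$ near $p$, up to sign. For generic $\sigma'$ near $\sigma$, the pair $E_{\sigma'}^\pm$ then has a normal which is not positive, by (3.1). By Proposition 3.1 it is given globally by the sign of $F\circ\rho_{\sigma'}$. Letting $\sigma'\to\sigma$ proves the claim.

Near any point of $Z_F^h$, consider the vector fields
$$Y-\frac{YF}{vF}\,v,\qquad Y\in\mathfrak g_{v,w},\quad\Delta_F(\cdot,v,w)>0,\quad vF\ne0 .$$
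By (A) they span the tangent space of $Z_F^*$. By the claim their local flows preserve $\Omega$. So $\Omega\cap Z_F^h$ is nonempty, open and closed in $Z_F^h$. Lemma 4.2 gives $Z_F^*\subset S$, and Lemma 2.2(b) concludes the proof. ∎

## 5. Sets whose normals are all positive

In this section $\mathfrak g$ has no quotient of Engel type, and $S\neq\varnothing$.

**Proposition 5.1.** *If all normals are positive, then $E^+$ is a vertical half-space.*

For $0\neq\nu\in V^*$, let $\mathfrak h_\nu$ be the subalgebra generated by $\ker\nu$, and let $H_\nu=\exp\mathfrak h_\nu$. A *leaf with normal $\nu$* is a coset $pH_\nu$ at all of whose points $\nu$ satisfies (2.2). A pair is *ruled* if each point of $S$ lies on a leaf.

If all normals are positive, Proposition 2.4(b) and passage to the limit show that $(p,\nu)\in\widehat S$ implies $(pe^u,\nu)\in\widehat S$ for $u\in\ker\nu$. So every limit normal defines a leaf, and the pair is ruled. Conversely, the normals of a ruled pair are positive: compare the barrier with the curves $pe^ue^{-u+\varepsilon w}$.

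Say that $p\in S$ has *property* (P) if there are a neighborhood $U$ of $p$ and elements $g_j\to1$ such that $(A^+\cap U)g_j\subset E^+$.

### 5.1. Joining two leaves

Fix a linear right inverse of the bracket $\Lambda^2V\to V_2$. Write $p^{-1}p'=\exp(x+\xi+\cdots)$ with $x\in V$ and $\xi\in V_2$, and let $\tilde\xi$ be the lift of $\xi$. Put
$$z(p,\nu;p',\nu')=(\nu'\wedge\nu)(\tilde\xi)-\tfrac12\nu(x)\nu'(x).$$
This polynomial depends on $p,p'$ only modulo $\exp V_3$.

**Lemma 5.2.** *Let $\nu,\nu'$ be independent.*

(a) *If $z(p,\nu;p',\nu')\ne0$, there are $x\in pH_\nu$ and $v\in V$ with $\nu(v)\nu'(v)\ne0$ and $xe^v\in p'H_{\nu'}$.*

(b) *If $xH_\nu$ and $xe^vH_{\nu'}$ are leaves and $\nu(v)\nu'(v)\neq0$, then $xe^v$ does not have property* (P).

*Proof.* Let $W_0=\ker\nu\cap\ker\nu'$, let $\mathfrak i$ be the ideal generated by $W_0$, and put $I=\exp\mathfrak i$. By (B), $\mathfrak g/\mathfrak i$ is abelian or Heisenberg. Suppose $\nu(v)\nu'(v)\ne0$, and write $v=X+Y$ with $X\in\ker\nu$ and $Y\in\ker\nu'$.

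We first show that the map
$$H_\nu\times V\times H_{\nu'}\to\mathbb G,\qquad(h,v',h')\mapsto he^{v'}h'$$
is a submersion at $(1,v,1)$. After multiplication by $e^{-v/2}$ on both sides, its differential has image
$$e^{-\frac12\operatorname{ad}_v}\mathfrak h_\nu+e^{\frac12\operatorname{ad}_v}\mathfrak h_{\nu'}+(1+\tfrac1{24}\operatorname{ad}_v^2)V .$$
For $y\in W_0$ put
$$\alpha=[X,[Y,y]],\qquad\beta=[Y,[X,y]].\tag{5.1}$$
Modulo the third layers of $\mathfrak h_\nu$ and $\mathfrak h_{\nu'}$, the image contains $[W_0,W_0]$ and
$$y\pm\tfrac12[v,y]+\tfrac18(\alpha+\beta),\quad y+\tfrac1{24}(\alpha+\beta),\quad[X,y]-\tfrac12\beta,\quad[Y,y]+\tfrac12\alpha .$$
So it contains $y,[X,y],[Y,y],\alpha,\beta$, and hence all of $\mathfrak i$. Modulo $\mathfrak i$ it contains $X$, $Y$ and $X+\frac12[X,Y]$. The map is therefore a submersion.

(a) The same computation holds in the free step-three group over $V$. It shows that $H_\nu e^{v+W_0}H_{\nu'}$ contains a neighborhood of $e^v$ in $e^vI$. In the free group, this set is invariant under the automorphisms which fix $X,Y$ and multiply $W_0$ by a positive constant. These automorphisms contract $I$, so the set contains all of $e^vI$. Projecting, the same is true in $\mathbb G$.

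It remains to solve the problem in $\mathbb G/I$. If this group is abelian, any $v$ with $\nu(v)\nu'(v)\ne0$ works. If it is Heisenberg, the double cosets are the level sets of $z$, and we choose $v$ with $-\frac12\nu(v)\nu'(v)=z$.

(b) Let $g_j\to1$. By the submersion property, for either sign we can solve
$$h_je^{v_j}g_j^{\pm1}h_j'=e^v,\qquad(h_j,v_j,h_j')\to(1,v,1).$$
Choose the sign of $\nu(v)$. Then $q_j=xh_je^{v_j}\in A^\pm$ tends to $xe^v$, while $q_jg_j^{\pm1}\in S$. Either sign is incompatible with (P). ∎

**Lemma 5.3.** *Suppose that a pair is ruled, and that every point of a leaf through a contact point has property* (P). *Then $E^+$ is a vertical half-space.*

*Proof.* It suffices to show that all normals annihilate $V_3$. Positivity then gives $\lambda_2=0$. By Lemma 2.3 the pair is a pullback from $V$, and (2.2) at one point identifies it.

*Case 1: two normals have independent horizontal parts.* Let $\mathcal Y$ be the Zariski closure of the pairs $(p\bmod\exp V_3,\ \lambda_1/|\lambda_1|)$. By Lemma 5.2, $z\cdot(\nu\wedge\nu')=0$ on $\mathcal Y\times\mathcal Y$.

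Suppose the pair is not invariant under $\exp V_3$. Then an open set of cosets of $\exp V_3$ meets both $E^+$ and $E^-$, and hence $S$. So an irreducible component $\mathcal Y_1$ contains the graph of a continuous map $q\mapsto\nu_q$ over an open set. For suitable small $v$,
$$z(q,\nu_q;qe^v,\nu_{qe^v})=-\tfrac12\nu_q(v)\nu_{qe^v}(v)\ne0 .$$
Irreducibility gives $\nu\wedge\nu'=0$ on $\mathcal Y_1\times\mathcal Y_1$. Thus $\nu_q$ is locally a constant $\nu$.

Choose $(p',\nu')\in\mathcal Y$ with $\nu'$ independent of $\nu$. Then $z(q,\nu;p',\nu')=0$ for an open set of $q$, hence for all $q$. This is false for $q=p'e^{-v}$ with generic $v$. So the pair is invariant under $\exp V_3$, and all normals annihilate $V_3$.

*Case 2: all horizontal parts are multiples of one form $\nu$.* This case parallels the study of semigroup edges in [LM]. Let $W=\ker\nu$ and $\nu(X)=1$. Each normal annihilates $\mathfrak h_\nu$. By positivity,
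$$Q_\lambda(u)=\lambda(X)\,\lambda([u,[u,X]])$$
is nonnegative on $W$, and $\lambda([u,X])=0$ on its null space. Let $W_1$ be the common null space of all the $Q_\lambda$.

All normals annihilate $\mathfrak e=[W,W]+[W_1,X]$, so the pair is invariant under right translation by $\exp\mathfrak e$. For $T\in\mathfrak e$, translating a barrier leaves $\lambda_2,\lambda_3$ unchanged and replaces $\lambda_1$ by $\lambda_1+\lambda([T,\cdot])$. Hence $\lambda([\mathfrak e,W])=0$. If $Q_\lambda\ne0$, positivity prevents the horizontal part from changing sign, so $\lambda([\mathfrak e,V])=0$.

Suppose that some $Q_\lambda\neq0$. Let $\mu$ be a finite sum of forms $\lambda(X)\lambda|_{V_3}$ with $Q_\lambda\ne0$, chosen so that $Q=\sum Q_\lambda$ has null space $W_1$. Then $\mu([\mathfrak e,V])=0$, and $\mu([u,[u',X]])=Q(u,u')$ for $u,u'\in W$. The form $u\mapsto\mu([X,[X,u]])$ vanishes on $W_1$, so it equals $Q(u_0,\cdot)$ for some $u_0\in W$. Replacing $X$ by $X+u_0$ makes it zero. By Section 2.3 we obtain an Engel-type quotient with first layer $V/W_1$, a contradiction.

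So all $Q_\lambda$ vanish and $\mathfrak e=V_2$. Then $\lambda_3(a,b)=\nu(a)\lambda([X,[a,b]])$. By the Jacobi identity, the last factor vanishes on $W\times W$. Now (B) gives $\lambda_3=0$. ∎

### 5.2. Regular points

From now on all normals are positive. Call $p\in S$ *regular* if some $X\in V$ satisfies $\nu(X)>0$ for all limit normals at $p$. Regular points form an open subset of $S$ containing the contact points. If $p$ is not regular, (2.2) gives $pe^V\subset S$.

**Lemma 5.4.** *A regular point $p$ has property* (P) *and a unique unit limit normal $\nu_p$, which depends continuously on $p$. If $\nu_p(X)>0$, then $pe^{\pm tX}\in E^\pm$ for all $t>0$.*

*Proof.* Assume $p=1$. By Lemma 2.3, near $p$ the set $A^+$ is invariant under an open cone of horizontal fields. Choose $v_1,\dots,v_k$ in this cone at which the product map $(v_i)\mapsto g=e^{v_1}\cdots e^{v_k}$ is a submersion. The dilates $\delta_rg$, $r\to0$, give property (P).

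Given $r_j\to0$, pass to a subsequence along which $\delta_{1/r_j}A^\pm$ converge, in the sense of Kuratowski, to closed sets $A_\infty^\pm$. These sets cover $\mathbb G$. The submersion property gives
$$A_\infty^+\,\delta_rg\cap A_\infty^-=\varnothing\qquad(r>0).$$
Hence $E_\infty^\pm=\mathbb G\setminus A_\infty^\mp$ is dense in $A_\infty^\pm$. These sets form a monotone pair with property (P) everywhere. Each point of its boundary is a limit of points of $\delta_{1/r_j}S$. Since (2.2) passes to the limit along polygonal paths in the leaves, the pair is ruled. By Lemma 5.3 it is a pair of vertical half-spaces.

Every leaf through $1$ is dilation invariant, so its normal is that of the half-space. This gives uniqueness. Continuity follows because $\widehat S$ is closed. As the sequence $r_j$ was arbitrary, the last statement holds for small $t$, and then for all $t$ by (R). ∎

### 5.3. Proof of Proposition 5.1

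By Lemmas 5.3 and 5.4, it suffices to show that a leaf through a contact point consists of regular points. Suppose not, and let $\nu$ be its normal. Follow a horizontal polygonal path in the leaf and translate. We may then assume that $1$ is not regular, while $p=e^u$ is regular for some $u\in\ker\nu$.

*Step 1. A family of leaves through $1$.* There is a limit normal $\nu'$ at $1$ independent of $\nu$. Indeed, $1$ is not regular, and $-\nu$ is excluded by Proposition 2.4(a) at the contact point of the leaf.

For $v$ near $u$, the point $e^v\in S$ is regular. Denote its normal by $\nu_v$. If $\nu_v(v)\ne0$, we can perturb $v$ so that also $\nu(v)\nu'(v)\neq0$. One of $\nu,\nu'$ is independent of $\nu_v$, contradicting Lemma 5.2(b). So $\nu_v(v)=0$, and $H_{\nu_v}$ is a leaf.

Fix $X$ with $\nu(X)>0$ and small $\varepsilon,\varepsilon'>0$. Put
$$\nu^+=\nu_{u-\varepsilon X},\qquad\nu^-=\nu_{u+\varepsilon'X}.$$
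Then $\pm\nu^\pm(u)>0$, and $\nu,\nu^+,\nu^-$ are pairwise independent. By (2.2), the maps
$$\Psi^\pm(h,v)=he^v,\qquad h\in H_{\nu^\pm},\quad v\text{ near }u,$$
take values in $A^\pm$.

*Step 2. A separating covector.* Call $Y\in\mathfrak g$ *admissible* if there is a continuous map $\Phi(q,t)\in A^+$, defined for $q\in A^+$ near $p$ and small $t\ge0$, such that
$$\Phi(q,t)=q\exp\big(t(Y+o(1))\big)\qquad\text{as }(q,t)\to(p,0).$$
By Lemma 5.4 we can write $q=q'e^{sX}$, with $q'\in S$ and $s\ge0$ continuous in $q$. For $a\in\ker\nu$, let $a'$ be its projection along $X$ onto $\ker\nu_{q'}$. For $Y\in\mathfrak h_\nu$, fix an expression in brackets of such vectors, and obtain $Y'$ by projecting each of them. The maps
$$q'e^{tY'}e^{sX},\qquad q'e^{a'}e^{-a'+tX}e^{sX}$$
show that all $Y\in\mathfrak h_\nu$ and all $J_aX$ are admissible.

Consider the convex cone generated by these vectors and by the images of $d\Psi^\pm(1,u)$. Suppose it is all of $\mathfrak g$. Express the vectors of a basis and their opposites in terms of the generators, and compose the corresponding maps. We obtain continuous maps $\xi\mapsto q^\pm(\xi)\in A^\pm$ near $0\in\mathfrak g$, with $q^\pm(0)=p$ and
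$$\log\big(q^-(\xi)^{-1}q^+(\xi)\big)=\xi+o(|\xi|).$$
By Brouwer's theorem, for each $g$ near $1$ there is a small $\xi$ with $q^+(\xi)g=q^-(\xi)$. This contradicts (P).

So some $\lambda\ne0$ is nonnegative on the cone. It annihilates $\mathfrak h_\nu$ and the third layers of $\mathfrak h_{\nu^\pm}$. The polynomial $a\mapsto\lambda(J_aX)$ is nonnegative on $\ker\nu$. It vanishes at $-u$, since $J_{-u}X$ lies in the image of $d\Psi^+$.

If $\lambda_3=0$, this polynomial is affine, hence zero, and then $\lambda=0$. Thus $\lambda_3\ne0$. Moreover, $a\mapsto\lambda_3(a,b)$ is semidefinite on $\ker\nu$ for each $b\in V$.

*Step 3. An Engel quotient.* Suppose first that $\nu,\nu^+,\nu^-$ are dependent. Write $u=X'+Y'$ with $X'\in\ker\nu^+$ and $Y'\in\ker\nu^-$. For $y$ in the common kernel, define $\alpha,\beta$ as in (5.1), using $X',Y'$. Then
$$0=\lambda_3(u,y)=\lambda(\alpha+\beta),\qquad\lambda_3(u+ty,X')=\lambda_3(u,X')+t\lambda(\alpha-2\beta).$$
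Semidefiniteness gives $\lambda(\alpha)=\lambda(\beta)=0$. So $\lambda$ annihilates the third layer of the ideal generated by the common kernel. By (B), that layer is $V_3$, a contradiction.

The three forms are therefore independent. Take $y,Y',X'$ dual to $\nu,\nu^+,\nu^-$, and complete them by a basis of the common kernel. Then $\lambda$ annihilates every triple bracket of basis vectors which omits one of $y,Y',X'$. Also
$$\lambda_3(sX'+tY',y)=st\,\lambda(\alpha+\beta)$$
is semidefinite, so $\lambda(\beta)=-\lambda(\alpha)$. The Jacobi identity now gives
$$\lambda_3(a,b)=3\lambda(\alpha)\,\nu(a)\,(\nu^+\wedge\nu^-)(a,b).$$
Hence $\nu\cdot(\nu^+\wedge\nu^-)$ comes from an element of $V_3^*$. Letting $\varepsilon'\to0$, the same holds for the nonzero form $\nu\cdot(\nu^+\wedge\nu)$. This contradicts (B). ∎

## 6. Proofs of the main theorems

*Proof of Theorem 1.1.* Assume condition 2, and take the pair given by Lemma 2.1. If $S=\varnothing$, take $F=\pm1$. Otherwise Proposition 4.3 or Proposition 5.1 gives $E^\pm=\{\pm F>0\}$. The statement about precisely monotone sets also follows from Lemma 2.1.

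Conversely, an Engel-type group has polynomial coordinates $(x,y,t,z)$ in which
$$Y_i=\partial_{y_i},\qquad X=\partial_x+\sum_i y_i\partial_{t_i}+\tfrac12|y|^2\partial_z .$$
Along a line, $\dot x$ is constant, and the derivative of $z+e^x$ is $(\frac12|y|^2+e^x)\dot x$. So $\{z+e^x>0\}$ is precisely monotone. Its preimage under a quotient map is monotone and is not equivalent to a semialgebraic set. ∎

*Proof of Theorem 1.2.* Let $V=\mathbb C^4$, with its real scalar product and complex structure $\mathsf J$. Put
$$\gamma=\langle \mathsf Jy,dy\rangle,\qquad\Theta=d(|y|^2\gamma).$$
Let $\mathcal C$ be the span of $\Theta$ and all its partial derivatives. It contains $d\gamma$, because the Laplacian of $|y|^2\gamma$ is $20\gamma$.

On $\mathfrak g=V\oplus\mathcal C^*$ define, for $v,w\in V$, $\xi\in\mathcal C^*$ and $\theta\in\mathcal C$,
$$[v,w](\theta)=\theta_0(v,w),\qquad[v,\xi](\theta)=\xi(\partial_v\theta),\qquad[\mathcal C^*,\mathcal C^*]=0 .$$
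The Jacobi identity holds because the forms in $\mathcal C$ are closed. This is a Carnot algebra of step four, and $V_{j+2}$ is dual to the forms with coefficients of degree $j$.

*Step 1. Each hyperplane $W\subset V$ generates a subalgebra containing $V_3\oplus V_4$.* We must check that neither $\Theta$ nor any $\partial_a\Theta$, $a\ne0$, pulls back to zero on $W$. Identifying vectors with covectors,
$$\Theta=2y\wedge \mathsf Jy+|y|^2d\gamma,\qquad\partial_a\Theta=2a\wedge \mathsf Jy+2y\wedge \mathsf Ja+2\langle a,y\rangle d\gamma .$$
The form $d\gamma|_W$ has rank six. This settles the claim for $\Theta$, and for $\partial_a\Theta$ unless $a\perp W$. In that remaining case the pullback is $2y\wedge \mathsf Ja\ne0$.

The hyperplane spanned by the $Y_i$ in an Engel-type algebra is abelian, so $\mathfrak g$ has no such quotient. Also, a set with constant normal $\nu$ is invariant under $H_\nu$, hence under $\exp(V_3\oplus V_4)$. It descends to a two-step group, where nontrivial sets with constant normal are vertical half-spaces [FSS].

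*Step 2. A transcendental monotone set.* Let $\beta$ be a polynomial one-form with $d\beta\in\mathcal C$. The assignment
$$v\mapsto\partial_v+\beta_y(v)\partial_s,\qquad\xi\mapsto\xi\big(d\beta(y+\cdot)\big)\partial_s$$
represents $\mathfrak g$ by vector fields with polynomial flows on $V\times\mathbb R$. The orbit map of the origin gives a polynomial $F_\beta$ on $\mathbb G$ with $vF_\beta=\beta_y(v)$, where $y$ is the first-layer coordinate.

Put $P=F_\gamma$ and $R=F_{|y|^2\gamma}$. Differentiating along $V_2$ and $V_4$ shows that $(P,R):\mathbb G\to\mathbb R^2$ is a surjective submersion. Along a line with direction $v$,
$$\frac d{dt}(R+e^P)=(|y|^2+e^P)\langle \mathsf Jy,v\rangle ,$$
and $\langle \mathsf Jy,v\rangle$ is constant. So $E=\{R+e^P>0\}$ is precisely monotone.

If $E$ were equivalent to a semialgebraic set, it would itself be semialgebraic, being open with smooth boundary. Its image under $(P,R)$ would then be semialgebraic too, which it is not. ∎
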